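\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\on}{\operatorname}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bW}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
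\newcommand{\fm}{\mathfrak m}
\newcommand{\MC}{\on{MC}}
\newcommand{\End}{\on{End}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\wt}{\widetilde}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title[Motivicity of rigid $G$-local systems on curves]{Motivicity of rigid $G$-local systems on curves\\ via unramified eigensheaves for $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F\ae rgeman's theorem that irreducible rigid $G$-local systems on a complex curve, with quasi-unipotent local monodromies and finite order abelianization, are motivic. The only input from the Langlands program is the unramified Hecke eigensheaf for $GL_n$ of Frenkel, Gaitsgory and Vilonen.

Using hard Lefschetz and a depth inequality, we show that an irreducible local system on a projective curve is motivic as soon as it is an isolated point of a cohomology jump locus. Middle convolution reduces the theorem to this statement.
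\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigidity and motives}

\subsubsection{} Simpson \cite{Si92} predicted that rigid local systems come from algebraic geometry. On curves, this is due to Katz \cite{Ka} for $GL_n$ and to F\ae rgeman \cite{Fae} for arbitrary reductive groups. The purpose of this paper is to give a simpler proof of the latter result.

\subsubsection{} An irreducible complex local system is \emph{motivic} if, over some dense Zariski-open subset, it is a direct summand of $R^if_*\bC$ for a smooth projective morphism $f$. Let $G$ be a connected reductive group over $\bC$. A $G$-local system $\sigma$ is motivic if the local system attached to each representation of $G$ is a direct sum of irreducible motivic ones. Irreducibility and rigidity are recalled in \S\ref{ss:rigid}.

\begin{thm}\label{t:main}
Let $\sigma$ be an irreducible rigid $G$-local system on a smooth complex curve. If the local monodromies of $\sigma$ at infinity are quasi-unipotent and its abelianization has finite order, then $\sigma$ is motivic.
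\end{thm}

\subsection{Cohomology jump loci}

\subsubsection{} We deduce Theorem \ref{t:main} from a criterion that involves neither $G$ nor ramification. Let $C$ be a smooth projective curve of genus $g\geq 2$. A \emph{test variety} is a smooth projective variety $Z$, possibly disconnected, with morphisms $h_1,\dots,h_k:Z\to C$ for some $k\geq 0$. For a local system $E$ on $C$, put
\[
E_Z:=h_1^*E\otimes\cdots\otimes h_k^*E.
\]

\begin{thm}\label{t:jump}
Let $E$ be an irreducible local system on $C$. Suppose there is a connected test variety $Z$ such that
\[
\dim H^*(Z,E'_Z)<\dim H^*(Z,E_Z)
\]
for all $E'\not\simeq E$ in a neighbourhood of $E$ in the moduli space of local systems. Then $E$ is motivic.
\end{thm}

In rank one, this follows from Simpson's theorem that isolated points of jump loci are torsion \cite{Si93}.

\subsection{Overview of the proof}

\subsubsection{} Let $F$ be the Hecke eigensheaf of $E$. It lives on a moduli stack of vector bundles, of dimension $\delta$ say. The moduli space of local systems has dimension $2\delta$, and Theorem \ref{t:jump} comes from comparing these two numbers.

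We build a Hecke functor out of $Z$ and a Schur functor, and apply it to the IC sheaf of one point. The result is a complex $\bigoplus_i N^i[-i]$ of geometric origin, with $N^i\simeq N^{-i}$ perverse. It pairs nontrivially with $F$, but trivially with the eigensheaves of all nearby local systems. By commutative algebra, each nonzero $H^*_c(N^i\otimes F)$ then spreads over an interval of length at least $2\delta$. By hard Lefschetz, the total cohomology is centered in degree $-\delta$. These facts force $H^0_c(N^i\otimes F)\neq 0$ for some $i$, which means that the dual of $F$ is a summand of $N^i$. So $F$ comes from geometry, and so does its eigenvalue $E$.

\subsubsection{} For Theorem \ref{t:main}, one may assume that the curve is rational. Let $W$ be an irreducible local system attached to $\sigma$. Twists and middle convolutions make its local monodromies finite, and a cyclic cover $C$ then removes them. This produces an irreducible local system $E$ on $C$. A first-order deformation of $E$ that preserves the cohomology of all test varieties gives a deformation of $W$ that preserves its local monodromies and its invariant tensors. Rigidity of $\sigma$ makes such a deformation trivial, so Theorem \ref{t:jump} applies to $E$.

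\subsection{Relation to other work}

\subsubsection{} The idea of proving that a local system is motivic by finding its eigensheaf inside a Hecke transform of a delta sheaf is F\ae rgeman's \cite{Fae}, building on Yun \cite{Yun}. In \cite{Fae}, it is carried out for the dual group of $G$ at Iwahori level. This requires a tame spectral decomposition and tame eigensheaves, which are constructed from Kac--Moody localization, opers, and a twisted form of Bezrukavnikov's equivalence. The version of May 2024 also relies on a factorizable Satake functor announced as forthcoming, and on a compatibility stated as a conjecture.

We use none of these, and no spectral action of any kind. Beyond standard facts, our inputs are the theorem of Frenkel--Gaitsgory--Vilonen \cite{FGV,Ga}, the decomposition theorem, and the basic properties of Katz's middle convolution. They are stated as Theorems \ref{t:fgv}, \ref{t:dec} and \ref{t:mc}. We do not recover the results of \cite{Fae} on tamely ramified geometric Langlands.

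\subsubsection{} The proof of Theorem \ref{t:jump} borrows from generic vanishing theory on abelian varieties. There, Bhatt--Schnell--Scholze \cite{BSS} combine hard Lefschetz with commutative algebra on the character variety, and Kr\"amer--Weissauer \cite{KW} use tensor constructions on convolution powers. The inequality between the length of a complex and the codimension of its support is classical; Calegari--Geraghty \cite{CG} exploit a similar numerical coincidence. Deformations of the eigensheaf over the formal neighbourhood of $E$ were studied by Lysenko \cite{Ly}. Finally, Katz uses middle convolution to lower the rank, whereas we let the rank grow and use it only to shorten Jordan blocks.

\subsection{Structure of the paper}

\subsubsection{} Section \ref{s:prelim} contains preliminaries. Section \ref{s:jump} proves Theorem \ref{t:jump}. Section \ref{s:mc} treats middle convolution, and Section \ref{s:main} proves Theorem \ref{t:main}.

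\subsection{Conventions}

\subsubsection{Sheaves} We work over $\bC$. In order to have the exponential sheaf $\exp$ on $\bA^1$, by a sheaf we mean a complex of D-modules with holonomic cohomology. We nevertheless use the notation of constructible sheaves. Thus local systems sit in degree zero, all functors are derived, and $f^*,f_!,\otimes$ satisfy base change and the projection formula. Verdier duality is denoted by $\bD$, and the symmetric group by $\Sigma_d$.

The \emph{width} of a nonzero complex with bounded cohomology is the difference between its top and bottom cohomological degrees.

\subsubsection{Deformations} Put $\Lambda=\bC[\epsilon]/(\epsilon^2)$. A \emph{deformation} of a local system $V$ is a local system $\wt V$ of free $\Lambda$-modules with an identification $\wt V/\epsilon=V$. Equivalently, it is an extension of $V$ by $V$, and it is classified by an element of $H^1(\End V)$. Tensor operations on deformations are taken over $\Lambda$.

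\section{Preliminaries}\label{s:prelim}

\subsection{The decomposition theorem}

\subsubsection{} We need the following for sheaves of geometric origin \cite[\S 6.2]{BBD} and for semisimple local systems on smooth projective varieties \cite{Sa}. The general case is in \cite{Mo}.

\begin{thm}\label{t:dec}
Let $f$ be a projective morphism of quasi-projective varieties, and let $K$ be a semisimple perverse sheaf with regular singularities on its source. Then $f_*K\simeq\bigoplus_i\pH^i(f_*K)[-i]$, each $\pH^i(f_*K)$ is semisimple, and the $i$-th power of a relatively ample class gives an isomorphism $\pH^{-i}(f_*K)\simeq\pH^i(f_*K)$.
\end{thm}

The theorem remains true after passing to quotient stacks by a connected group. Indeed, the last two assertions are checked on the atlas, and the splitting follows from the last one by Deligne's criterion \cite{De68}.

If $E$ is irreducible and $Z$ is a connected test variety, then $E_Z$ is semisimple. This is because each $h_i$ is either constant or maps $\pi_1(Z)$ onto a subgroup of finite index, and tensor products of semisimple complex representations are semisimple.

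\subsubsection{} Singular families give no new motivic local systems.

\begin{lem}\label{l:sing}
Let $f:Z\to C$ be any projective morphism to a smooth curve. Over a dense open subset of $C$, every irreducible constituent of $R^if_*\bC$ is motivic.
\end{lem}

\begin{proof}
We may assume that $Z$ is reduced, and we induct on its dimension. Choose a projective resolution $Z'\to Z$ that is an isomorphism outside a nowhere dense closed subset $Z_1$, with nowhere dense preimage $Z_1'$. Writing $f$ for all maps to $C$, we have an exact sequence
\[
R^{i-1}f_*\bC_{Z_1'}\to R^if_*\bC_Z\to R^if_*\bC_{Z'}\oplus R^if_*\bC_{Z_1}.
\]
The induction hypothesis applies to $Z_1$ and $Z_1'$. Over a dense open subset, $Z'\to C$ is smooth and $R^if_*\bC_{Z'}$ is semisimple.
\end{proof}

\subsection{Rigid local systems}\label{ss:rigid}

\subsubsection{} Let $X$ be a smooth projective curve of genus $g_X$, let $S\subset X$ be finite, and let $j:U=X-S\to X$ be the inclusion. A homomorphism $\sigma:\pi_1(U)\to G$ is \emph{irreducible} if its image lies in no proper parabolic subgroup. Write $G'=[G,G]$, with Lie algebra $\fg'$. The abelianization of $\sigma$ is its composition with $G\to G/G'$.

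Let $O_x\subset G$ be the conjugacy class of the local monodromy at $x\in S$. Let $\cR$ be the variety of homomorphisms with local monodromies in the $O_x$ and with the same abelianization as $\sigma$. One calls $\sigma$ \emph{rigid} if it is an isolated point of $\cR/G$. In particular, its orbit is then open in $\cR$.\footnote{In \cite{Fae} the definition is phrased with regular singular connections. In either language it amounts, for irreducible $\sigma$, to the vanishing of $H^1(X,j_*\fg'_\sigma)$, and this vanishing is all that we use.}

\subsubsection{} The following dimension count is standard; compare \cite[\S 3]{Yun}.

\begin{prop}\label{p:rigid}
Let $\sigma$ be as in Theorem \ref{t:main}. The local system attached to any representation of $G$ is semisimple. Let $W$ be an irreducible summand of it, let $H\subset GL(W)$ be the Zariski closure of its monodromy, and regard $\fh=\on{Lie}H$ as a local system. Then either $H$ is finite, or
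\[
X=\bP^1\quad\text{and}\quad H^1(X,j_*\fh)=0.
\]
\end{prop}

\begin{proof}
Let $G_\sigma$ be the Zariski closure of the image of $\sigma$. It lies in no proper parabolic, so it is reductive by the Borel--Tits theorem. This gives semisimplicity. The centralizer of $G_\sigma$ in $G'$ is then reductive as well. It contains no nontrivial torus, since $G_\sigma$ lies in no proper Levi subgroup. Hence $(\fg')^{G_\sigma}=0$, and by duality $H^0$ and $H^2$ of $j_*\fg'_\sigma$ vanish.

By the usual presentation of $\pi_1(U)$, the variety $\cR$ is a fiber of a map to $G'$ from a smooth variety of dimension $2g_X\dim G'+\sum_x\dim O_x$. The orbit of $\sigma$ is open in $\cR$ and has dimension $\dim G'$. Therefore
\[
\chi(X,j_*\fg'_\sigma)=(2-2g_X)\dim G'-\sum_{x\in S}\dim O_x\geq 0,
\]
and so $H^1(X,j_*\fg'_\sigma)=0$. As the abelianization has finite order, $\on{Lie}G_\sigma\subset\fg'$. Its quotient $\fh$ is thus a direct summand of $\fg'_\sigma$, and $H^1(X,j_*\fh)=0$.

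If $g_X\geq 1$, the inequality shows that either $G'=1$, or $g_X=1$ and all $O_x$ are central. In both cases the image of $G_\sigma$ in the adjoint group is commutative. Then $\on{Lie}G_\sigma\subset(\fg')^{G_\sigma}=0$, so $H$ is finite.
\end{proof}

\section{Isolated points of jump loci}\label{s:jump}

In this section, we prove Theorem \ref{t:jump}. All vector bundles and local systems on $C$ have rank $n$. We write $\Omega$ for the canonical bundle of $C$, and put
\[
\delta=n^2(g-1)+1.
\]

\subsection{Hecke eigensheaves for $GL_n$}

\subsubsection{Moduli of bundles} Let $Y^d$ be the stack of vector bundles of degree $d+n(n-1)(g-1)$, with automorphisms taken modulo scalars. It is smooth of dimension $\delta$. Put $Y=\coprod_dY^d$. The usual moduli stack is a $\bG_m$-gerbe over $Y$, so the two have the same perverse sheaves.

Let $\wt\cH^d$ be the stack of chains of bundles $M_0\subset\cdots\subset M_d$ with $M_i/M_{i-1}$ of length one, again modulo scalars. We have projective morphisms
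\[
Y\times C^d\xleftarrow{\ p\ }\wt\cH^d\xrightarrow{\ q\ }Y.
\]
Here $q$ records $M_d$, while $p$ records $M_0$ and the supports of the quotients. The map $p$ is smooth of relative dimension $d(n-1)$.

\subsubsection{Laumon's construction} Let $Y'^d$ be the stack of pairs $(M,s)$, where $M\in Y^d$ and $s:\Omega^{n-1}\to M$ is nonzero. The fibers of the forgetful map $\varrho:Y'^d\to Y^d$ are the projective spaces $\bP\Hom(\Omega^{n-1},M)$.

For $d\geq0$, let $\cQ^d$ classify inclusions of bundles $M^0\subset M$ of colength $d$, together with a full flag of subbundles of $M^0$ and isomorphisms $M^0_i/M^0_{i-1}\simeq\Omega^{n-i}$. Let $\on{Coh}^d$ be the stack of torsion sheaves of length $d$. There are maps
\[
\nu:\cQ^d\to Y'^d,\qquad\alpha:\cQ^d\to\on{Coh}^d,\qquad\on{ev}:\cQ^d\to\bA^1.
\]
They record, respectively, the pair $(M,M^0_1\to M)$, the quotient $M/M^0$, and the sum of the $n-1$ successive extension classes of the flag in $H^1(C,\Omega)=\bC$.

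For a $\Sigma_d$-equivariant local system $V$ on $C^d$, put
\[
\cL(V)=\on{pr}_{1*}(\on{IC}\otimes\on{pr}_2^*V)^{\Sigma_d},\qquad
\bW(V)=\nu_!\big(\alpha^*\cL(V)\otimes\on{ev}^*\exp\big)[\dim\cQ^d],
\]
where $\on{IC}$ is the intersection complex of $\on{Coh}^d\times_{C^{(d)}}C^d$. Then $\cL(E^{\boxtimes d})$ is Laumon's sheaf, and $\bW(E^{\boxtimes d})$ is the sheaf $\on{Aut}'_E$ of \cite[\S 3]{FGV}.

\begin{thm}[\cite{FGV}, \cite{Ga}]\label{t:fgv}
For each irreducible local system $E$ on $C$, there is a perverse sheaf $F_E$ on $Y$, irreducible on each $Y^d$, with the following properties.
\begin{enumerate}
\item[(a)] $p_*q^*F_E[d(n-1)]\simeq F_E\boxtimes E^{\boxtimes d}$ on $Y\times C^d$, for all $d\geq1$.
\item[(b)] $\varrho^*F_E[d-\delta]\simeq\bW(E^{\boxtimes d})$ on $Y'^d$, for all $d\geq0$.
\item[(c)] $F_E$ is cuspidal. In particular, its stalk vanishes at any bundle $M'\oplus M''$ with $M',M''\neq0$ and $\Ext^1(M'',M')=0$.
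\end{enumerate}
\end{thm}

Existence and (a) form the main result of \cite{FGV}, stated there as Conjecture 1.3. Part (b) is in \cite[\S 7]{FGV}, under the heading ``Lifting of $\on{Aut}_E$ to $\on{Bun}'_n$'', and (c) is in \cite[\S 9]{FGV}. The shift in (b) is given there as $d$ minus a constant. The constant is determined by the fact that, for large $d$, both sides are perverse on a dense open subset where $\varrho$ is smooth of relative dimension $d-\delta$. The vanishing conjecture assumed in \cite{FGV} is proved in \cite{Ga}. These papers are written for $\ell$-adic sheaves and, as their authors note, apply equally to D-modules in characteristic zero. See \cite{La} for an account over $\bC$.

\subsubsection{A bounded open substack}\label{sss:B} If two consecutive Harder--Narasimhan slopes of a bundle differ by more than $2g-2$, Serre duality splits it as in (c). So the stalks of $F_E$ vanish unless $\mu_{\max}-\mu_{\min}\leq(n-1)(2g-2)$. Let $B^d\subset Y^d$ be the open substack defined by
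\[
\mu_{\max}-\mu_{\min}\leq(n-1)(2g-2)+1.
\]
It is the quotient of a quasi-projective variety by a projective linear group. On $Y^d$, every $F_E$ is extended by zero from $B^d$. Moreover, if $F_E$ has nonzero stalk at $M'\in Y^{d-1}$, then $B^d$ contains every $M\supset M'$ with $M/M'$ of length one.

We call $d$ \emph{large} if $d>\delta$ and $\Ext^1(\Omega^{n-1},M)=0$ for all $M\in B^d$. This holds for all $d\gg0$. In this case $\varrho$ is a $\bP^{d-\delta}$-fibration over $B^d$.

\subsection{A period}

\subsubsection{} Let $\cG\subset Y^0$ be the reduced locally closed substack whose only point is
\[
M_\Omega=\Omega^{n-1}\oplus\cdots\oplus\Omega\oplus\cO,
\]
and let $N_0$ be the intersection complex of its closure. The exact degree in the next lemma is essential.

\begin{lem}\label{l:period}
For every irreducible $E$, we have $R\Gamma_c(Y^0,N_0\otimes F_E)\simeq\bC[\delta]$.
\end{lem}

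\begin{proof}
Suppose that $M$ lies in the closure of $\cG$ and that $F_E$ has nonzero stalk at $M$. By semicontinuity there is a nonzero $s:\Omega^{n-1}\to M$. By Theorem \ref{t:fgv}(b), the pair $(M,s)$ is in the image of $\nu$. So $M$ has a filtration with associated graded $M_\Omega$, and hence specializes to $M_\Omega$. Two locally closed points that specialize to each other coincide, so $M\simeq M_\Omega$. The complex in question is therefore $R\Gamma_c(\cG,F_E)[\dim\cG]$.

We have $\on{Aut}(M_\Omega)=\bG_m^n\ltimes J$, where $J$ is unipotent of dimension $a=\sum_{i<j}h^0(\Omega^{j-i})$. Thus
\[
\dim\cG=-(a+n-1),\qquad\dim\cQ^0=-\sum_{i<j}\chi(\Omega^{j-i})=n-1-a.
\]
Since $\Hom(\Omega^{n-1},M_\Omega)$ is a line, $\varrho$ is an isomorphism over $\cG$. A flag on $M_\Omega$ with graded pieces $\Omega^{n-i}$ must be the Harder--Narasimhan flag. The group $\on{Aut}(M_\Omega)$ acts transitively on the identifications of the graded pieces, with stabilizer $J$. So the reduced preimage of $\cG$ in $\cQ^0$ is the classifying stack $\on{pt}/J$, on which $\on{ev}$ is zero. As $R\Gamma_c(\on{pt}/J,\bC)=\bC[2a]$, Theorem \ref{t:fgv}(b) gives
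\[
R\Gamma_c(\cG,F_E)[\dim\cG]\simeq\bC[2a+(n-1-a)+\delta-(a+n-1)]=\bC[\delta].\qedhere
\]
\end{proof}

\subsection{Hecke functors attached to test varieties}

\subsubsection{} Let $Z$ be a connected test variety with $k\geq1$ maps to $C$. Fix $r\geq1$ and put $d=kr$. The map $Z^r\to C^d$ is equivariant for the group $\Sigma_r\subset\Sigma_d$ of block permutations.

\begin{prop}\label{p:hecke}
There is a bounded complex $N$ on $B^d$, with an action of $\Sigma_r$, such that:
\begin{enumerate}
\item[(a)] $N$ is a direct summand of a shift of $f_*\bC_\cZ$, where $\cZ$ is a smooth connected stack and $f:\cZ\to B^d$ is projective.
\item[(b)] Each isotypic component of $N$ has the form $\bigoplus_iN^i[-i]$, where the $N^i$ are semisimple perverse sheaves and $N^i\simeq N^{-i}$.
\item[(c)] For every irreducible $E$, there is an isomorphism
\[
H^*_c(B^d,N\otimes F_E)\simeq H^*(Z,E_Z[\dim Z])^{\otimes r}[\delta]
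\]
that is $\Sigma_r$-equivariant, possibly after a twist by the sign character.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\wt\cH\subset\wt\cH^d$ be the component where $M_0\in Y^0$. Let $\on{Mod}$ be the corresponding stack of inclusions $M_0\subset M_d$, and put $\cH=\on{Mod}\times_{C^{(d)}}C^d$. Both $p$ and $q$ factor through the map $s:\wt\cH\to\cH$, and we keep their names for the induced maps.

On each fiber over $Y^0\times C^d$, the map $s$ is a product of convolution maps for the affine Grassmannian, so it is semismall \cite[Lemma 4.4]{MV}. It is also an isomorphism away from the diagonals of $C^d$. Hence $s$ is small, and $\cS=s_*\bC[d(n-1)]$ is a shift of the intersection complex of $\cH$. In particular, $\cS$ is $\Sigma_d$-equivariant.

Denote base change along $Z^r\to C^d$ by a subscript $Z$. Since $p$ is smooth with connected fibers,
\[
\wt L=p^*(N_0\boxtimes\bC_{Z^r})[d(n-1)+r\dim Z]
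\]
is the intersection complex of an irreducible closed substack of $\wt\cH_Z$. Define $N=(q_*\wt L)|_{B^d}$. An equivariant resolution of this substack over $B^d$ gives (a), by Theorem \ref{t:dec}.

The sheaf
\[
L=s_*\wt L=\cS_Z\otimes p^*(N_0\boxtimes\bC_{Z^r})[r\dim Z]
\]
on $\cH_Z$ is $\Sigma_r$-equivariant, which defines the action on $N$. Fiberwise semismallness gives the support condition for $L$. As $L$ is self-dual, it is perverse, and it is semisimple by Theorem \ref{t:dec}. Now factor $q$ as
\[
\cH_Z\to\on{Mod}\times_{C^{(d)}}(Z^r/\Sigma_r)\to Y^d.
\]
The first map is finite and $\Sigma_r$-invariant, so the isotypic components of the direct image of $L$ along it are semisimple perverse sheaves. The second map is projective, and Theorem \ref{t:dec} gives (b).

Finally, by base change and the projection formula, the left side of (c) is the cohomology of
\[
R\Gamma_c\big(Y^0\times Z^r,\ N_0\otimes(p_*(\cS\otimes q^*F_E))_Z\big)[r\dim Z].
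\]
By Theorem \ref{t:fgv}(a), we have $p_*(\cS\otimes q^*F_E)\simeq F_E\boxtimes E^{\boxtimes d}$. This is a shifted irreducible perverse sheaf on $Y^0\times C^d$, so any two $\Sigma_d$-equivariant structures on it differ by a character. Now (c) follows from Lemma \ref{l:period} and the K\"unneth formula.
\end{proof}

\subsection{The depth inequality}

\subsubsection{}\label{sss:family} The moduli space of irreducible local systems on $C$ is smooth, and its tangent space at $E$ is $H^1(C,\End E)$, of dimension $2\delta$ \cite{Go}. The variety of irreducible representations is a $PGL_n$-torsor over it. So we may choose an affine \'etale neighbourhood $(T,0)$ of $E$ that carries a family of local systems $E_t$, with $E_0=E$. Put $R=\cO(T)$, let $\fm\subset R$ be the ideal of $0$, and view the family as a local system $\cE$ of free $R$-modules on $C$.

\begin{prop}\label{p:depth}
Let $d$ be large and let $K$ be a bounded complex on $B^d$. Suppose that $H^*_c(B^d,K\otimes F_{E_t})$ vanishes for all $t\in T(\bC)$ other than $0$, and is nonzero and finite-dimensional for $t=0$. Then $H^*_c(B^d,K\otimes F_E)$ has width at least $2\delta$.
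\end{prop}

\begin{proof}
Let $w$ be this width, and put $m=d-\delta$. For an $R$-module $A$ of finite length, let $V_A=\cE^{\boxtimes d}\otimes_RA$, where the external power is formed over $R$. This is a $\Sigma_d$-equivariant local system of finite rank on $C^d$, and it is exact in $A$.

\Step{1} By the definition of $\bW$, base change and the projection formula, there is a bounded above $\Sigma_d$-equivariant sheaf $\cK$ on $C^d$ such that, naturally in $V$,
\[
R\Gamma_c(B^d,K\otimes\varrho_*\bW(V))\simeq R\Gamma(C^d,\cK\otimes V)^{\Sigma_d}.
\]
Since $C^d$ is projective, we may compute the right side in the classical topology, replacing $\cK$ by its de Rham complex, which is constructible. Then
\[
P=R\Gamma(C^d,\cK\otimes_\bC\cE^{\boxtimes d})^{\Sigma_d}
\]
is a bounded above complex of $R$-modules with finitely generated cohomology, and
\[
P\otimes_RA\simeq R\Gamma_c(B^d,K\otimes\varrho_*\bW(V_A)).
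\]

Over $B^d$, Theorem \ref{t:fgv}(b) and the Leray--Hirsch theorem give
\begin{equation}\label{eq:LH}
\varrho_*\bW(E_t^{\boxtimes d})\simeq\bigoplus_{i=0}^mF_{E_t}[m-2i].
\end{equation}
Hence the derived fiber of $P$ vanishes at each $t\neq0$, and its derived fiber at $0$ is nonzero of width $w+2m$. By Nakayama's lemma and a minimal free resolution at $0$, the complex $P$ is nonzero and bounded, and its cohomology has finite length and is supported at $0$.

\Step{2} We claim that $P$ has width at least $2m$. Let $A$ be supported at $0$. By \eqref{eq:LH} and induction on length, the perverse cohomology of $\varrho_*\bW(V_A)$ on $B^d$ lies in degrees $-m,-m+2,\dots,m$. It is therefore exact in $A$. Put $F_A=\pH^{-m}(\varrho_*\bW(V_A))$. The powers of the relative anticanonical class of $\varrho$ give a natural map
\[
\bigoplus_{i=0}^mF_A[m-2i]\to\varrho_*\bW(V_A),
\]
which is an isomorphism by the same induction. Taking $A=R/\fm^l$ and passing to the limit, we obtain
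\[
H^j(P)=\varprojlim_lH^j(P\otimes_RR/\fm^l)=\bigoplus_{i=0}^m\varprojlim_lH_c^{j+m-2i}(B^d,K\otimes F_{R/\fm^l}).
\]
Thus $H^*(P)$ is the tensor product of $H^*(\bP^m)$ with a nonzero graded vector space. This proves the claim.

\Step{3} The ring $R$ is regular of dimension $2\delta$. So $\on{Tor}^R_i(-,R/\fm)$ vanishes for $i>2\delta$, and on a nonzero finite length module supported at $0$ it is nonzero both for $i=0$ and for $i=2\delta$, where it is the socle. Apply this to the top and bottom cohomology of $P$. The two corner terms of the Tor spectral sequence survive, and so
\[
w+2m=\on{width}(P)+2\delta\geq2m+2\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:jump}}

\subsubsection{} We now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{t:jump}]
\emph{Step 1.} The hypothesis forces $k\geq1$. Replace $Z$ by its product with an elliptic curve. The even and odd parts of $H^*(Z,(E_t)_Z)$ then have the same dimension $e(t)$. After shrinking $T$, we have $e(t)<e:=e(0)$ for all $t\neq0$.

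The irreducible representation of $\Sigma_r$ with Young diagram $\tau$ occurs in the $r$-th tensor power of a super vector space of dimension $(e'|e')$ if and only if $\tau$ does not contain the box $(e'+1,e'+1)$; see \cite{BR} or \cite[Cor. 1.9]{De02}. Choose $\tau$ containing $(e,e)$ but not $(e+1,e+1)$, with a number $r$ of boxes such that $d=kr$ is large. These conditions are unchanged by transposition, that is, by a sign twist.

Let $N_\tau=\bigoplus_iN^i[-i]$ be the $\tau$-isotypic component of the complex in Proposition \ref{p:hecke}. Then $H^*_c(B^d,N_\tau\otimes F_{E_t})$ vanishes for $t\neq0$. For $t=0$ it is nonzero and finite-dimensional. By hard Lefschetz, the Betti numbers of $H^*(Z,E_Z[\dim Z])$ are symmetric about degree $0$. The same then holds for each isotypic component of its $r$-th tensor power. So the Betti numbers of $H^*_c(B^d,N_\tau\otimes F_E)$ are symmetric about degree $-\delta$.

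\Step{2} Choose $i$ such that the summand $N^i[-i]$ contributes to the top degree of $H^*_c(B^d,N_\tau\otimes F_E)$. Let $a$ and $b$ be the bottom and top degrees of $H^*_c(B^d,N^i\otimes F_E)$. Proposition \ref{p:depth} applies to $N^i$, and gives $a\leq b-2\delta$.

The top degree for $N_\tau$ is $b+i$, so its bottom degree is $-2\delta-b-i$. The summand $N^{-i}[i]\simeq N^i[i]$ contributes in degree $a-i$. Hence
\[
-2\delta-b-i\leq a-i\leq b-2\delta-i,
\]
and $b\geq0$. On the other hand,
\[
H^b_c(B^d,N^i\otimes F_E)^*=\Ext^{-b}_{B^d}(N^i,\bD F_E),
\]
and perverse sheaves have no negative Ext groups. So $b=0$, and there is a nonzero map $N^i\to\bD F_E$. Since $N^i$ is semisimple and $F_E$ is irreducible, $\bD F_E|_{B^d}$ is a direct summand of $N^i$.

\Step{3} The complex $f_*\bC_\cZ$ of Proposition \ref{p:hecke}(a) is self-dual up to shift. So $F_E|_{B^d}$ is also a direct summand of a shift of it. Choose $M'\in Y^{d-1}$ at which the stalk of $F_E$ is nonzero, and let $\Pi\to C$ be the $\bP^{n-1}$-bundle of all $M\supset M'$ with $M/M'$ of length one. It maps to $B^d$ by \S\ref{sss:B}.

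By Theorem \ref{t:fgv}(a), the direct image of $F_E|_\Pi$ on $C$ is a shift of $(F_E)_{M'}\otimes E$. By proper base change, $E$ is therefore a summand of a higher direct image of the constant sheaf along the projective morphism $\cZ\times_{B^d}\Pi\to C$. We conclude by Lemma \ref{l:sing}.
\end{proof}

\subsubsection{An infinitesimal form} Call a deformation $\wt E$ of $E$ \emph{inert} if the map
\[
H^*(Z,\wt E_Z)\to H^*(Z,E_Z)
\]
is surjective for every test variety $Z$.

\begin{cor}\label{c:inert}
Let $E$ be an irreducible local system on $C$. If every inert deformation of $E$ is trivial, then $E$ is motivic.
\end{cor}

\begin{proof}
Let $Z$ be a connected test variety. Over the local ring $R_\fm$, we may represent $R\Gamma(Z,\cE_Z)$ by a bounded complex of finite free modules whose differentials vanish at $0$. Let $I_Z\subset\fm R_\fm$ be the ideal generated by their matrix entries. A tangent vector at $0$ that kills every $I_Z$ defines an inert deformation, so it is zero. By Nakayama's lemma, finitely many nonzero ideals $I_{Z_1},\dots,I_{Z_l}$ generate $\fm R_\fm$.

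Thus, as we move from $0$ to a nearby $t\neq0$, none of the numbers $\dim H^*(Z_i,(E_t)_{Z_i})$ increases, and at least one drops. They are all positive at $0$. By the K\"unneth formula, Theorem \ref{t:jump} applies to $Z_1\times\cdots\times Z_l$.
\end{proof}

\section{Middle convolution}\label{s:mc}

In this section, $S\subset\bA^1$ is a finite set with at least three elements, and $U=\bA^1-S$.

\subsection{Recollections}

\subsubsection{} For a local system $V$ on $U$, write $A_x$ for its local monodromy at $x\in S$. We say that $V$ has \emph{type} $\mu$ if its monodromy along a large counterclockwise circle is the scalar $\mu$.

Let $\lambda\neq1$ be a root of unity, and let $L_\lambda$ be the rank one local system on $\bG_m$ with monodromy $\lambda$. The middle convolution $\MC_\lambda V$ is the local system on $U$ whose fiber at $y$ is the image of
\[
H^1_c\big(U-\{y\},V\otimes L_\lambda(y-z)\big)\to H^1\big(U-\{y\},V\otimes L_\lambda(y-z)\big),
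\]
where $z$ is the coordinate on $U$. Its formation commutes with shrinking $U$.

\begin{thm}[Katz, Dettweiler--Reiter]\label{t:mc}
The functor $\MC_\lambda$ preserves injections and surjections. If $V$ has type $\lambda^{-1}$ and no constituent of rank one, then:
\begin{enumerate}
\item[(a)] $\MC_\lambda V$ has type $\lambda$ and rank $\sum_{x\in S}\on{rk}(A_x-1)-\on{rk}V$.
\item[(b)] $\MC_{\lambda^{-1}}\MC_\lambda V\simeq V$, and $\MC_\lambda V$ is irreducible if $V$ is.
\item[(c)] Let $A'_x$ be the local monodromy of $\MC_\lambda V$ at $x\in S$. Then $A'_x$ acting on $\on{im}(A'_x-1)$ is conjugate to $\lambda A_x$ acting on $\on{im}(A_x-1)$.
\end{enumerate}
\end{thm}

See \cite[Ch. 5--6]{Ka} for irreducible $V$. For general $V$, see \cite[Thm. 1.1, Prop. 2.2, Thm. 2.4]{DR03} and \cite[\S\S 3--4]{DR00}. Part (c) and the assertion on the type can also be read off from the matrices in \cite[\S 2.1]{DR03}.

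\subsection{Removing Jordan blocks}

\subsubsection{} By a \emph{move} we mean one of the following operations, where the source and target are irreducible local systems on $U$ of rank at least two:
\begin{itemize}
\item tensoring with a rank one local system of finite order;
\item applying $\MC_\lambda$ to a local system of type $\lambda^{-1}$, for a root of unity $\lambda\neq1$.
\end{itemize}
By Theorem \ref{t:mc}, every move is undone by a move.

\begin{lem}\label{l:jordan}
Let $W$ be an irreducible local system on $U$ of type $1$ and rank at least two, with quasi-unipotent local monodromies. Then a sequence of moves takes $W$ to a local system of type $1$ whose local monodromies have finite order.
\end{lem}

\begin{proof}
We induct on the sum over $x\in S$ of the ranks of the nilpotent parts of the $A_x$. If it is zero, we are done. Otherwise, some $A_{x_0}$ has a Jordan block of size at least two, with eigenvalue $\beta$.

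Twist $W$ by roots of unity $l_x$, $x\in S$, with $l_{x_0}=\beta^{-1}$. The result has type $\lambda^{-1}:=\prod_xl_x$. We choose the remaining $l_x$ so that:
\begin{enumerate}
\item[(i)] $1$ is not an eigenvalue of $l_xA_x$ for any $x\neq x_0$;
\item[(ii)] $1$ is not an eigenvalue of $\lambda l_xA_x$ for any $x\in S$.
\end{enumerate}
This is possible because, as $|S|\geq3$, each condition excludes finitely many values of a nonconstant monomial in the $l_x$ with $x\neq x_0$. Condition (ii) at $x_0$ gives $\lambda\neq1$.

Now apply $\MC_\lambda$. By (i) and Theorem \ref{t:mc}(a), the rank does not decrease. By (ii) and Theorem \ref{t:mc}(c), the operator $A'_x-1$ is invertible on its image. So $A'_x$ is the direct sum of an identity matrix and the restriction of $\lambda l_xA_x$ to $\on{im}(l_xA_x-1)$. It is thus quasi-unipotent. The rank of its nilpotent part is unchanged for $x\neq x_0$, and drops for $x=x_0$. A further twist restores type $1$.
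\end{proof}

\subsubsection{} A deformation of a local system $V$ on $U$ is \emph{locally trivial} if it splits on a punctured disk around each point of $S\cup\{\infty\}$. Such deformations are classified by the subspace $H^1(\bP^1,j_*\End V)$ of $H^1(U,\End V)$.

\begin{lem}\label{l:defmove}
A move takes locally trivial deformations to locally trivial deformations, and nontrivial ones to nontrivial ones.
\end{lem}

\begin{proof}
This is clear for twists. Let $\wt V$ be a locally trivial deformation of $V$, where $V$ has type $\lambda^{-1}$. As a complex local system, $\wt V$ has the same local monodromies as $V^{\oplus2}$, and it has no constituent of rank one. By Theorem \ref{t:mc}(a) and (c), $\MC_\lambda\wt V$ has the same rank and local Jordan forms as $(\MC_\lambda V)^{\oplus2}$. The complex
\[
0\to\MC_\lambda V\to\MC_\lambda\wt V\to\MC_\lambda V\to0
\]
is exact at both ends, so it is exact by counting ranks.

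A short exact sequence of finite-dimensional modules splits if its middle term is isomorphic to the sum of the outer ones, as one sees by counting dimensions of Hom spaces. So $\MC_\lambda\wt V$ is locally trivial. If it is trivial, then $\wt V\simeq V^{\oplus2}$ by Theorem \ref{t:mc}(b), and $\wt V$ is trivial too.
\end{proof}

\section{Motivicity of rigid local systems}\label{s:main}

\subsection{Consequences of inertness}

\subsubsection{} Let $\wt E$ be an inert deformation of an irreducible local system $E$ on $C$. Let $Z$ be a test variety with a morphism $f:Z\to\bP^1$. The smooth fibers of $f$ are again test varieties. So, over the open set where $f$ is smooth, $R^if_*\wt E_Z$ is a deformation of $R^if_*E_Z$.

Let $\cP(\wt E)$ be the class of local systems of free $\Lambda$-modules, on dense open subsets of $\bP^1$, that are generically subquotients of some $R^if_*\wt E_Z$.

\begin{lem}\label{l:class}
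The class $\cP(\wt E)$ has the following properties.
\begin{enumerate}
\item[(a)] It is closed under tensor products, and under twists by rank one local systems of finite order.
\item[(b)] If it contains $\wt V$, and $\MC_\lambda\wt V$ is $\Lambda$-free, then it contains $\MC_\lambda\wt V$.
\item[(c)] If it contains $\wt V$, then every global section of $\wt V/\epsilon$ lifts to $\wt V$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, we shrink to an open set $U\subset\bA^1$ over which the relevant maps $f$ are smooth.

(a) Tensoring with a free $\Lambda$-module is exact, so it suffices to treat the sheaves $R^if_*\wt E_Z$ themselves. Given two of them, choose a smooth projective compactification of the fiber product over $U$ to which both projections extend. This is a test variety, and we apply the K\"unneth formula. Local systems of finite order occur in finite covers of $\bP^1$, which are test varieties with $k=0$.

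(b) Since $\MC_\lambda$ preserves subquotients, it suffices to show that $\MC_\lambda\wt V$ is generically a subquotient of the required form when $\wt V=R^if_*\wt E_Z$. Let $m$ be the order of $\lambda$, and put
\[
\cU=\{(z,y,w)\in U\times U\times\bG_m:\ w^m=y-z\},\qquad Z^\circ=Z\times_{\bP^1,z}\cU.
\]
Choose a smooth projective compactification $Z'$ of $Z^\circ$ on which $y$ and the projection to $Z$ extend to morphisms. It is a test variety. Denote fibers over a general value of $y$ by a subscript. As $\cU_y$ is an affine curve, the Leray spectral sequences factor the map that forgets supports as
\[
H^{i+1}_c(Z_y^\circ,\wt E_{Z'})\twoheadrightarrow H^1_c(\cU_y,\wt V)\to H^1(\cU_y,\wt V)\hookrightarrow H^{i+1}(Z_y^\circ,\wt E_{Z'}).
\]
This map also factors through $H^{i+1}(Z'_y,\wt E_{Z'})$, and all of these arrows are generically maps of local systems in $y$. So the image of the middle arrow is a subquotient of $R^{i+1}y_*\wt E_{Z'}$. That image contains $\MC_\lambda\wt V$ as a $\mu_m$-eigenspace.

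(c) Consider the following property of a complex local system: the dimension of its space of global sections equals the multiplicity of the trivial local system among its constituents. This property passes to subquotients. For a deformation $\wt V$ of $V$, it gives $\dim H^0(\wt V)\geq2\dim H^0(V)$, so that all sections of $V$ lift.

It remains to check the property for $\wt V=R^if_*\wt E_Z$. By Theorem \ref{t:dec}, the local system $V=R^if_*E_Z$ is semisimple and $j_*V[-i]$ is a summand of $f_*E_Z$. So each section of $V$ comes from $H^i(Z,E_Z)$. By inertness it lifts to $H^i(Z,\wt E_Z)$, and hence to $\wt V$. Thus $\dim H^0(\wt V)=2\dim H^0(V)$, which is the required multiplicity because $V$ is semisimple.
\end{proof}

\subsubsection{}\label{sss:moves} In particular, moves preserve motivicity. Indeed, the constant sheaf $\Lambda_C$ is an inert deformation of $\bC_C$, and an irreducible local system $V$ on $U$ is motivic if and only if $V\otimes\Lambda\in\cP(\Lambda_C)$.

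\subsection{Conclusion of the proof}

\subsubsection{} We now deduce the main theorem from Corollary \ref{c:inert}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $W$, $H$ and $\fh$ be as in Proposition \ref{p:rigid}. We must show that $W$ is motivic. If $H$ is finite, then $W$ occurs in the cohomology of a finite \'etale cover. So assume that $H$ is infinite. Then $X=\bP^1$ and $H^1(\bP^1,j_*\fh)=0$.

In genus zero, a rank one local system with quasi-unipotent local monodromies has finite order. Hence $\det W$ has finite order, and $\on{rk}W\geq2$. Irreducibility then gives $|S|\geq3$. Choose a coordinate with $\infty\notin S$, and restrict $W$ to $U=\bA^1-S$, where it has type $1$.

\Step{1} We first remove the ramification. By Lemma \ref{l:jordan}, a sequence of moves takes $W$ to a local system $V$ of type $1$ whose local monodromies have finite order. Let $m>|S|$ be a common multiple of these orders. Enlarge $S$ to a subset $S'\subset\bA^1$ with $m$ elements, and let $C$ be the smooth plane curve
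\[
w^m=\prod_{x\in S'}(z-x).
\]
It has genus at least three. The projection $\pi:C\to\bP^1$ is a $\mu_m$-cover, totally ramified over $S'$. So $\pi^*V$ extends to a local system $E$ on $C$.

A loop around a point of $S'-S$ generates $\mu_m$ and acts trivially on $V$. Hence $E$ and $V$ have the same monodromy group. In particular, $E$ is irreducible and $\det E$ has finite order.

If $E$ is motivic, then so is the summand $V$ of $\pi_*E$, and so is $W$ by \S\ref{sss:moves}. By Corollary \ref{c:inert}, it therefore suffices to show that every inert deformation $\wt E$ of $E$ is trivial.

\Step{2} Next, we descend $\wt E$. Let $n=\on{rk}E$, and let $u$ be the order of $\det E$. We apply inertness to the test variety $Z=C$, with automorphisms of $C$ as the maps $h_i$. The local system $(\det\wt E)^{\otimes u}$ is a summand of $\wt E^{\otimes nu}$, so a trivialization of $(\det E)^{\otimes u}$ lifts to it. Hence
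\[
\wt E^*\simeq\wedge^{n-1}\wt E\otimes(\det\wt E)^{\otimes(u-1)}
\]
is a summand of $\wt E^{\otimes(nu-1)}$. For $\gamma\in\mu_m$, it follows that $\wt E^*\otimes\gamma^*\wt E$ is a summand of some $\wt E_Z$. So the canonical isomorphism $E\to\gamma^*E$ lifts to $\wt E$.

The class of $\wt E$ thus lies in
\[
H^1(C,\End E)^{\mu_m}=H^1(\bP^1,j_*\End V).
\]
That is, $\wt E$ is the pullback of a locally trivial deformation $\wt V$ of $V$, and $\wt E$ is trivial if $\wt V$ is. As a subsheaf of $\pi_*\wt E$, the deformation $\wt V$ belongs to $\cP(\wt E)$.

Now undo the moves. By Lemmas \ref{l:defmove} and \ref{l:class}, we obtain a locally trivial deformation $\wt W\in\cP(\wt E)$ of $W$, and it suffices to show that $\wt W$ is trivial.

\Step{3} The reductive group $H$ is the stabilizer in $GL(W)$ of finitely many tensors in $W$ and $W^*$ \cite[Prop. 3.1]{De82}. If $\det W$ has order $u'$, then $H$ also fixes a generator $\theta$ of $(\det W)^{\otimes u'}$. Both this line and $W^*\otimes(\det W)^{\otimes u'}$ embed $GL(W)$-equivariantly in tensor powers of $W$. Add $\theta$ to the list, and multiply the other tensors by powers of $\theta$. We find that $H$ is the stabilizer of finitely many tensors $v_i\in W^{\otimes k_i}$. So $\fh$ is the kernel of the map of local systems
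\[
\phi:\End W\to\bigoplus_iW^{\otimes k_i},\qquad\xi\mapsto(\xi\cdot v_i)_i.
\]

Let $c\in H^1(U,\End W)$ be the class of $\wt W$. The components of $\phi(c)$ are the obstructions to lifting the sections $v_i$ to $\wt W^{\otimes k_i}$. They vanish by Lemma \ref{l:class}(a) and (c). All the local systems involved in $\phi$ are semisimple, so $c$ lies in the direct summand $H^1(U,\fh)$. As $c$ is locally trivial, it lies in $H^1(\bP^1,j_*\fh)$, which is zero.
\end{proof}

\begin{thebibliography}{DR03}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[BSS]{BSS} B. Bhatt, C. Schnell and P. Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. \textbf{24} (2018), 63--84.

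\bibitem[CG]{CG} F. Calegari and D. Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018), 297--433.

\bibitem[De68]{De68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

\bibitem[De82]{De82} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[De02]{De02} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[DR00]{DR00} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.

\bibitem[DR03]{DR03} M. Dettweiler and S. Reiter, \emph{On the middle convolution}, arXiv:math/0305311. See also \emph{Middle convolution of Fuchsian systems and the construction of rigid differential systems}, J. Algebra \textbf{318} (2007), 1--24.

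\bibitem[F\ae]{Fae} J. F\ae rgeman, \emph{Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands}, arXiv:2405.18268.

\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory and K. Vilonen, \emph{On the geometric Langlands conjecture}, J. Amer. Math. Soc. \textbf{15} (2002), 367--417; arXiv:math/0012255.

\bibitem[Ga]{Ga} D. Gaitsgory, \emph{On a vanishing conjecture appearing in the geometric Langlands correspondence}, Ann. of Math. \textbf{160} (2004), 617--682.

\bibitem[Go]{Go} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Ka]{Ka} N. Katz, \emph{Rigid Local Systems}, Ann. of Math. Studies \textbf{139}, Princeton University Press, 1996.

\bibitem[KW]{KW} T. Kr\"amer and R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. \textbf{24} (2015), 531--568.

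\bibitem[La]{La} G. Laumon, \emph{Travaux de Frenkel, Gaitsgory et Vilonen sur la correspondance de Drinfeld--Langlands}, S\'eminaire Bourbaki, exp. 906, Ast\'erisque \textbf{290} (2003).

\bibitem[Ly]{Ly} S. Lysenko, \emph{Global geometrised Rankin--Selberg method for $GL(n)$}, arXiv:math/0108208.

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Mo]{Mo} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules}, I and II, Mem. Amer. Math. Soc. \textbf{185} (2007).

\bibitem[Sa]{Sa} C. Sabbah, \emph{Polarizable twistor D-modules}, Ast\'erisque \textbf{300} (2005).

\bibitem[Si92]{Si92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[Si93]{Si93} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 361--401.

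\bibitem[Yun]{Yun} Z. Yun, \emph{Rigidity in automorphic representations and local systems}, in Current Developments in Mathematics 2013, International Press, 2014, 73--168.

\end{thebibliography}

\end{document}
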